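\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tg}{\mathbf{t}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title[Convergence without monotonicity]{Convergence without monotonicity\\ for the planar Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three standard non-monotone methods for the planar Monge--Amp\`ere equation converge to its weak solution. For optimal transport on a torus or a square, with an arbitrary integrable source density and a continuous positive target density, the centered difference scheme of any order is solvable on every grid. All of its solutions converge to the Brenier potential, and they do so at the full order of the scheme when the densities are smooth and positive. For the Dirichlet problem on a square, the nine-point scheme is uniquely solvable, is stable in the maximum norm with an absolute constant, and converges to the Aleksandrov solution. Finally, we prove existence and convergence for the vanishing moment method of Feng and Neilan on every bounded convex planar domain, with any finite measure as right-hand side. The proofs combine a one-sided argument of Lindsey and Rubinstein with an integral inequality that takes the place of the comparison principle.
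\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest way to solve a Monge--Amp\`ere equation numerically is to replace every derivative by a centered difference. The resulting scheme is not monotone, so the standard convergence theory for weak solutions does not apply to it. That theory has instead been built around wide stencils, geometric constructions, and global convexity constraints. Lindsey and Rubinstein \cite{LR} gave a convergence proof of a different kind for their convex optimization scheme. They show that the limit satisfies one half of the equation, and obtain the other half from conservation of mass. They suggested that other methods might be analyzed in the same way.

This article shows that, in the plane, plain centered differences converge to the weak solution, with no filter, regularization, or smoothness assumption. The same ideas settle the planar case of the convergence problem for the vanishing moment method. In each of the three problems below, the only convexity imposed on the approximate solution is that its Laplacian be nonnegative.

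\subsection{Centered differences}

Fix an integer $p\ge1$, and let $h=1/N$ with $N\ge2$ an integer. For functions on $h\ZZ^2$, let $D_i$ and $D_{ii}$ be the usual centered $(2p+1)$-point approximations of $\partial_i$ and $\partial_i^2$, of order $2p$. Set
\[
\nabla_h:=(D_1,D_2),\qquad
\nabla_h^2:=\begin{pmatrix}D_{11}&D_1D_2\\ D_1D_2&D_{22}\end{pmatrix},\qquad
\Delta_h:=D_{11}+D_{22}.
\]
For $p=1$, $\nabla_h^2$ is the nine-point Hessian. In integrals and $L^q$ norms, a grid function is taken to be constant on the square of side $h$ centered at each node. We write $|A|$ for the Frobenius norm of a matrix.

\subsection{The centered scheme for Monge's problem}

Let $f$ and $g$ be probability densities on $\TT^2=\RR^2/\ZZ^2$. We assume that $g$ is continuous and positive, and we assume nothing further about $f$. By the periodic version of Brenier's theorem \cite{CE}, there is a convex function $\vp$ on $\RR^2$ such that $\vp-|x|^2/2$ is periodic and $\nabla\vp$ pushes $f\,dx$ forward to $g\,dx$. Its gradient is the optimal map for the quadratic cost. The inverse map $\nabla\vp^*$ is unique $g\,dx$-almost everywhere and $g>0$, so $\vp$ is unique once we require $\vp(0)=0$. If $f$ and $g$ are smooth and positive, then $\vp$ is smooth and
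\[
g(\nabla\vp)\det\nabla^2\vp=f .
\]

Let $f_h\ge0$ be periodic grid functions, not identically zero, with $f_h\to f$ in $L^1(\TT^2)$. Cell averages of $f$ are one choice.

\begin{defin}
A solution of the centered scheme is a pair $(\vp_h,c_h)$, where $\vp_h-|x|^2/2$ is a periodic grid function, $\vp_h(0)=0$, $c_h>0$, and at every node
\begin{equation}\label{OTScheme}
g(\nabla_h\vp_h)\det\nabla_h^2\vp_h=c_hf_h,\qquad \Delta_h\vp_h\ge0 .
\end{equation}
\end{defin}

The constant $c_h$ makes the number of unknowns equal to the number of equations. Note that \eqref{OTScheme} implies $\nabla_h^2\vp_h\ge0$. It does not imply that $\vp_h$ is the restriction of a convex function.

\begin{theorem}\label{OTThm}
Let $p\ge1$.
\begin{enumerate}
\item[(i)] The centered scheme has a solution for every $h$. The solution is unique if $g\equiv1$ and $f_h>0$.
\item[(ii)] For any choice of solutions, as $h\to0$ we have $c_h\to1$, $\vp_h\to\vp$ uniformly on the nodes, and $\nabla_h\vp_h\to\nabla\vp$ in $L^q([0,1]^2)$ for every $q<\infty$.
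\item[(iii)] Suppose that $f$ and $g$ are smooth and positive, and that $f_h=f$ at the nodes. Then for all small $h$, every solution satisfies
\[
|c_h-1|+\|\nabla_h\vp_h-\nabla\vp\|_{L^2}+\|\nabla_h^2\vp_h-\nabla^2\vp\|_{L^1}\le Ch^{2p},
\]
where the derivatives of $\vp$ are evaluated at the nodes and $C=C(f,g,p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem includes transport onto a square. Given densities on $[0,\frac12]^2$, extend them evenly in each variable and normalize. By uniqueness $\vp$ is even in each variable, so $\nabla\vp$ preserves the square and restricts to the Brenier map there. The even solutions of \eqref{OTScheme} are the solutions of the usual scheme with reflecting boundary conditions. When $f_h$ is even they exist, by the proof of (i) applied to even functions. Since $f$ may vanish, the source domain can be any subset of the square of positive measure.
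\end{remark}

\subsection{The nine-point scheme for the Dirichlet problem}

For a convex function $u$, let $\MA(u)(E):=|\partial u(E)|$ be its Monge--Amp\`ere measure. Let $\Omega$ be bounded, open and convex, and let $\mu$ be a finite nonnegative Borel measure on $\Omega$. An \emph{Aleksandrov solution} of
\begin{equation}\label{Dirichlet}
\det\nabla^2u=\mu\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\partial\Omega,
\end{equation}
is a convex $u\in C(\overline\Omega)$ with $\MA(u)=\mu$ and $u=\psi$ on $\partial\Omega$. There is at most one \cite[Chapter 2]{Figalli}.

Take $p=1$ and $Q=(0,1)^2$. Given $f_h\ge0$ at the nodes of $Q$, the \emph{nine-point scheme} is
\begin{equation}\label{NineScheme}
\det\nabla_h^2u_h=f_h,\quad \Delta_hu_h\ge0\ \text{ at the nodes of }Q,\qquad u_h=\psi\ \text{ at the nodes of }\partial Q .
\end{equation}
Benamou, Froese and Oberman \cite{BFO} solved it by the Poisson iteration
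\begin{equation}\label{Poisson}
\Delta_hu^{k+1}=\big(|\nabla_h^2u^k|^2+2f_h\big)^{1/2},\qquad u^{k+1}=\psi\ \text{ on }\partial Q .
\end{equation}

\begin{theorem}\label{NineThm}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\psi$ and every $f_h\ge0$, the scheme \eqref{NineScheme} has exactly one solution. The iteration \eqref{Poisson} converges to it from every initial guess.
\item[(ii)] There is an absolute constant $C$ such that any two solutions with the same boundary values and right-hand sides $f_h,f_h'$ satisfy
\[
\max|u_h-u_h'|\le C\,\big\|\sqrt{f_h}-\sqrt{f_h'}\big\|_{L^2}.
\]
\item[(iii)] Let $\psi$ be Lipschitz on $\partial Q$ and convex on each side, and let $f_h\to f$ in $L^1(Q)$. Then $u_h$ converges uniformly on $\overline Q$ to the Aleksandrov solution of \eqref{Dirichlet} with $\mu=f\,dx$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) needs no lower bound on the right-hand sides and no smallness of $h$. It turns consistency estimates directly into error bounds. Suppose that $f>0$ on $\overline Q$ and $f_h=f$ at the nodes, and take for $u_h'$ the restriction of the solution $u$. Then the maximum error is $O(h^\alpha)$ if $u\in C^{2,\alpha}(\overline Q)$, and $O(h^2)$ if $u\in C^4(\overline Q)$.
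\end{remark}

\subsection{The vanishing moment method}

Feng and Neilan \cite{FN} proposed to approximate \eqref{Dirichlet} by the fourth order problem
\[
-\ve\Delta^2u+\det\nabla^2u=\mu\ \text{ in }\Omega,\qquad u=\psi,\quad\Delta u=\beta\ \text{ on }\partial\Omega,
\]
which can be discretized by ordinary Galerkin methods. The customary choice is $\beta=\ve$. We allow any constant $\beta\in[0,1]$. Let $X:=H^2(\Omega)\cap H_0^1(\Omega)$.

\begin{defin}\label{VMDef}
A solution of the vanishing moment problem is a function $u\in\psi+X$ such that $\Delta u\ge0$ almost everywhere and
\begin{equation}\label{VM}
-\ve\int_\Omega(\Delta u-\beta)\Delta\chi+\int_\Omega\chi\det\nabla^2u=\int_\Omega\chi\,d\mu\qquad\text{for all }\chi\in X .
\end{equation}
\end{defin}

\begin{theorem}\label{VMThm}
Let $\Omega\subset\RR^2$ be bounded, open and convex. Let $\psi\in C^\infty(\RR^2)$ be convex, and let $\mu$ be a finite nonnegative Borel measure on $\Omega$.
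\begin{enumerate}
\item[(i)] The vanishing moment problem has a solution for every $\ve>0$ and $\beta\in[0,1]$.
\item[(ii)] The solutions are bounded in $C^{0,1/4}(\overline\Omega)\cap H^1(\Omega)$, uniformly in $\ve$ and $\beta$.
\item[(iii)] For any choice of $\beta=\beta(\ve)$ and of solutions $u_\ve$, the $u_\ve$ converge as $\ve\to0$ to the Aleksandrov solution of \eqref{Dirichlet}, uniformly on $\overline\Omega$ and in $H^1_{\rm loc}(\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{Comparison to existing results}

We mention only the work closest to ours. The surveys \cite{FGN,NSZ} give a fuller picture.

Most convergence proofs for weak solutions use a discrete comparison principle or an exact discrete transport problem. This is so for the geometric methods that descend from Oliker--Prussner \cite{OP}, for which Berman \cite{Berman} obtained rates. It is also so for the wide-stencil and semi-Lagrangian schemes \cite{Oberman,BFO2,BCM,FJ}, which follow Barles--Souganidis \cite{BS}. The stencils are wide because no fixed stencil supports monotone consistent approximations of all linear elliptic operators (Motzkin--Wasow \cite{MW}). The filtered schemes of Froese--Oberman \cite{FO} are formally of higher order, and converge because they stay close to a monotone scheme. Feng--Lewis \cite{FL} treat Bellman equations on narrow stencils by adding a stabilizing term. The scheme of \cite{LR} works in every dimension, and imposes a convexity constraint for every pair of nodes.

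Centered schemes were used for optimal transport by Loeper--Rapetti \cite{LoR} and Sulman--Williams--Russell \cite{SWR}. For the Dirichlet problem, convergence on singular examples was observed numerically in \cite{BFO}. The analyses known to us assume a smooth solution or first regularize the problem. Awanou \cite{Awanou} regularizes the data. Gallistl--Tran \cite{GT}, working with planar finite elements, replace the operator by a uniformly elliptic one. We know of no earlier proof that the unmodified schemes \eqref{OTScheme} and \eqref{NineScheme} converge to weak solutions.

Convergence of the vanishing moment method was proved by Feng--Neilan for radial solutions \cite{FNradial}. Their general numerical analysis \cite{FNbook} takes the existence of $u_\ve$, and bounds on it, as assumptions; see also \cite{FGN}. A planar convergence result was announced in early work on the method, but to our knowledge no proof has appeared.

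Several ideas below are borrowed. Obtaining a subsolution by concavity and then comparing masses is the strategy of \cite{LR}. Their theorem does not apply directly here, since it requires discrete data that come from a convex function, and in effect that $\liminf c_h\ge1$. Aguilera--Morin \cite{AM} observed that limits of functions with nonnegative discrete Hessians are convex. Lemma \ref{MassLemma} is a discrete Miranda--Talenti inequality \cite{Talenti}. Such inequalities underlie the numerical analysis of uniformly elliptic equations of Cordes type \cite{SS,GT}. What we add is their use with no ellipticity bound, as estimates for the Monge--Amp\`ere mass, together with weighted versions that give uniform H\"older estimates.

\section{Subsolutions and Monge--Amp\`ere mass}

\subsection{Strategy for the proofs}

Each convergence proof has three steps. First, we find a modulus of continuity that does not depend on $h$ or $\ve$. Second, we show that any limit is convex. For the difference schemes this step also shows that the limit is a subsolution. Third, we identify the Monge--Amp\`ere measure of the limit by integrating the determinant by parts. Centered differences make an error in this integration by parts. The error has a sign, and it gives exactly the inequality opposite to the one from the second step.

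\subsection{Identities}

For symmetric $2\times2$ matrices write $A:B=\tr(AB)$, $A[\xi]=\langle A\xi,\xi\rangle$, and $\cof A=(\tr A)I-A$. The matrices $A$ and $\cof A$ have the same eigenvalues, and
\begin{equation}\label{TraceId}
2\det A=(\tr A)^2-|A|^2 .
\end{equation}
Let $A\ge0$ and $B>0$, and let $s_1,s_2\ge0$ be the square roots of the eigenvalues of $B^{-1}A$. Since $(s_1^2-1)(s_2^2-1)=(s_1s_2-1)^2-(s_1-s_2)^2$,
\begin{equation}\label{DiffId}
\det(A-B)=\big(\sqrt{\det A}-\sqrt{\det B}\big)^2-(s_1-s_2)^2\det B .
\end{equation}
By continuity it follows that
\begin{equation}\label{DiffIneq}
\det(A-B)\le\big(\sqrt{\det A}-\sqrt{\det B}\big)^2\qquad\text{for all }A,B\ge0 .
\end{equation}

For smooth $w$, direct computation gives $\dv\cof\nabla^2w=0$ and
\begin{equation}\label{DivId}
2\det\nabla^2w=\dv\big(\cof\nabla^2w\,\nabla w\big),\qquad
\cof\nabla^2w\,\nabla w=-\dv\cof(\nabla w\otimes\nabla w).
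\end{equation}
Integrating by parts twice gives the very weak form of the determinant \cite{Iwaniec},
\begin{equation}\label{VeryWeak}
\int\eta\det\nabla^2w=-\frac12\int(\cof\nabla^2\eta)[\nabla w],\qquad\eta\in C_c^\infty .
\end{equation}
By mollification this holds for $w\in H^2_{\rm loc}$. It also holds for convex $w$, with $\int\eta\,d\MA(w)$ on the left. Here we use that Monge--Amp\`ere measures converge weakly when convex functions converge locally uniformly \cite[Chapter 2]{Figalli}.

We will apply such formulas with weights built from
\[
\rho(x):=\big(|x-x_0|^2+r^2\big)^{1/2},\qquad r>0 .
\]
Differentiation shows that, with an absolute constant $C$,
\begin{equation}\label{Weight}
\nabla^2\rho^{3/2}\ge\tfrac34\rho^{-1/2}I,\qquad|\nabla^k\rho^{3/2}|\le C\rho^{3/2-k}\quad(k\le3).
\end{equation}
H\"older bounds will then come from Morrey's lemma \cite[\S7.9]{GTr}: if $O\subset\RR^2$ is bounded, open and convex, and $w\in H^1(O)$ satisfies
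\begin{equation}\label{Morrey}
\int_{O\cap B_s(x_0)}|\nabla w|^2\le Ms^{1/2}\qquad\text{for all }x_0\in O,\ 0<s\le1,
\end{equation}
then $|w(x)-w(y)|\le C_OM^{1/2}|x-y|^{1/4}$ on $\overline O$.

\subsection{Limits of discrete solutions are subsolutions}

Let $\xi_\delta$ be a standard family of mollifiers.

\begin{lemma}\label{SubLemma}
Let $O\subset\RR^2$ be open and convex. Suppose that the grid functions $w_h$ converge locally uniformly in $O$ to a continuous function $w$, that $\nabla_h^2w_h\ge0$, and that $\det\nabla_h^2w_h\to F$ in $L^1_{\rm loc}(O)$. Then $w$ is convex, $\MA(w)\ge F\,dx$, and
\begin{equation}\label{MollIneq}
\det\nabla^2(w\star\xi_\delta)\ge(\sqrt F\star\xi_\delta)^2
\end{equation}
wherever the convolutions are defined.
\end{lemma}

\begin{proof}
Summation by parts shows that $\nabla_h^2w_h\to\nabla^2w$ as distributions. Hence $\nabla^2w\ge0$, and $w$ is convex. For $A\ge0$ we have
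\[
2\sqrt{\det A}=\inf\{P:A\ \mid\ P>0,\ \det P=1\}.
\]
For each such $P$, the inequality $P:\nabla_h^2w_h\ge2(\det\nabla_h^2w_h)^{1/2}$ passes to the limit and gives $P:\nabla^2w\ge2\sqrt F$. Convolving with $\xi_\delta$ and taking the infimum over $P$ proves \eqref{MollIneq}. As $\delta\to0$, the right side of \eqref{MollIneq} tends to $F$ in $L^1_{\rm loc}$ and the left side tends weakly to $\MA(w)$.
\end{proof}

\section{Convergence of the centered scheme}

In this section we prove Theorem \ref{OTThm}. All integrals are over $\TT^2$.

\subsection{The mass inequality}

Write the Fourier symbols of $D_j$ and $D_{jj}$ as $\sqrt{-1}\,h^{-1}a(\theta_j)$ and $-h^{-2}b(\theta_j)$, where $\theta_j\in[-\pi,\pi]$. Then
\[
a(\theta)=\int_0^\theta\big(1-\gamma\sin^{2p}(t/2)\big)\,dt,\qquad b(\theta)=2\int_0^\theta a(t)\,dt,
\]
where $\gamma>0$ is chosen so that the first integrand has mean zero. Indeed, these are odd and even trigonometric polynomials of degree $p$ with $a=\theta+O(\theta^{2p+1})$ and $b=\theta^2+O(\theta^{2p+2})$, and these properties characterize the centered formulas.

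On $[0,\pi]$ the function $a$ is strictly concave and vanishes at both ends. Hence on $(0,\pi)$ we have $a>0$ and $(b-a^2)'=2\gamma a\sin^{2p}(\theta/2)>0$. Therefore
\begin{equation}\label{Symbol}
a(\theta)^2<b(\theta)\qquad\text{for }0<|\theta|\le\pi .
\end{equation}
In particular, the only periodic functions in the kernel of $\Delta_h$ are the constants. Also, every periodic grid function $w$ satisfies
\begin{equation}\label{Energy}
\int|D_jw|^2\le-\int wD_{jj}w .
\end{equation}

\begin{lemma}\label{MassLemma}
For every constant symmetric matrix $A$ and every periodic grid function $w$,
\[
\int\det(A+\nabla_h^2w)\ge\det A .
\]
\end{lemma}

\begin{proof}
The terms linear in $w$ integrate to zero. By Parseval's identity, the quadratic terms integrate to
\[
h^{-4}\sum_\theta\big(b(\theta_1)b(\theta_2)-a(\theta_1)^2a(\theta_2)^2\big)|\widehat w(\theta)|^2 ,
\]
which is nonnegative by \eqref{Symbol}.
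\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{OTThm} (i)]
Let $\Sigma$ be the compact convex set of periodic grid functions $v\ge0$ with $\int v=2$. For $v\in\Sigma$, let $u$ be the periodic solution of $\Delta_hu=v-2$ with $u(0)=0$. Put
\[
H:=I+\nabla_h^2u,\qquad F:=\frac{f_h}{g(x+\nabla_hu)},\qquad R_c:=\big(|H|^2+2cF\big)^{1/2}\quad(c\ge0).
\]
Since $F\not\equiv0$, the function $c\mapsto\int R_c$ is strictly increasing and unbounded. So there is a unique $c=c(v)\ge0$ with
\[
\int R_c=\max\Big\{2,\int|H|\Big\},
\]
and it depends continuously on $v$. By Brouwer's theorem, the map $v\mapsto2R_c/\int R_c$ has a fixed point $v\in\Sigma$.

If $c(v)=0$, then $0\le\tr H=v\le|H|$. By \eqref{TraceId} we would have $\det H\le0$ everywhere, contradicting Lemma \ref{MassLemma}. Thus $c>0$. This forces $\int R_c=2$, so $\tr H=R_c$. By \eqref{TraceId}, $\det H=cF$. Hence $(|x|^2/2+u,c)$ solves \eqref{OTScheme}.

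Now let $g\equiv1$ and $f_h>0$, and let $(\vp_h,c)$ and $(\tilde\vp_h,\tilde c)$ be two solutions. The matrices $A=c^{-1/2}\nabla_h^2\vp_h$ and $B=\tilde c^{-1/2}\nabla_h^2\tilde\vp_h$ are positive definite with determinant $f_h$. By \eqref{DiffId} and Lemma \ref{MassLemma},
\[
-\int(s_1-s_2)^2f_h=\int\det(A-B)\ge(c^{-1/2}-\tilde c^{-1/2})^2 .
\]
So $c=\tilde c$ and $s_1=s_2$. Since $s_1s_2=1$, we get $A=B$, and taking traces gives $\vp_h=\tilde\vp_h$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{OTThm} (ii)]
Write $\vp_h=|x|^2/2+u_h$.

\emph{Step 1: compactness.} On each grid line in direction $j$, the function $D_{jj}u_h$ is at least $-1$ and has mean zero. So the mean of $|D_{jj}u_h|$ on that line is at most $2$. The ratio $(2-2\cos\theta)/b(\theta)$ is smooth and periodic. The three-point second difference of $u_h$ is therefore the convolution of $D_{jj}u_h$ with a fixed summable sequence, and the mean of its absolute value on the line is at most $C(p)$. Thus the forward differences of $u_h$ along the line have total variation at most $C(p)$ per period. They have mean zero, so they are bounded. The $u_h$ are therefore uniformly Lipschitz.

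Integrating $2(\det\nabla_h^2\vp_h)^{1/2}\le\Delta_h\vp_h$ gives $\sqrt{c_h}\int\sqrt{f_h}\le\sqrt{\max g}$. Since $\int\sqrt{f_h}\to\int\sqrt f>0$, the $c_h$ are bounded. Consider any subsequence along which $c_h\to c$ and $u_h\to u$ uniformly. Put $\phi:=|x|^2/2+u$. This function is convex, because $\nabla_h^2\vp_h\to\nabla^2\phi$ as distributions.

\emph{Step 2: convergence of the gradients.} Let $w=u\star\xi_\delta$. Then $\partial_j^2w\ge-1$, so $\int|\partial_j^2w|\le2$. Applying \eqref{Energy} to $u_h-w$ gives
\[
\limsup_{h\to0}\|D_ju_h-\partial_jw\|_{L^2}^2\le4\|u-w\|_{L^\infty}.
\]
Letting $\delta\to0$, we find that $\nabla_hu_h\to\nabla u$ in $L^2$. By the Lipschitz bound the same holds in every $L^q$ with $q<\infty$. Since $1/g$ is bounded and continuous, it follows that
\[
\det\nabla_h^2\vp_h=\frac{c_hf_h}{g(\nabla_h\vp_h)}\longrightarrow F:=\frac{cf}{g(\nabla\phi)}\qquad\text{in }L^1 .
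\]

\emph{Step 3: comparison of masses.} Lemma \ref{MassLemma} gives $\int F\ge1$. Let $\phi_\delta=\phi\star\xi_\delta$ and $F_\delta=\det\nabla^2\phi_\delta$. The map $\nabla\phi_\delta$ induces a smooth map of $\TT^2$ of degree one, so
\begin{equation}\label{Degree}
\int\zeta(\nabla\phi_\delta)F_\delta=\int\zeta\qquad\text{for all }\zeta\in C(\TT^2).
\end{equation}
In particular $\int F_\delta=1$. By Lemma \ref{SubLemma}, the function $F_\delta-(\sqrt F\star\xi_\delta)^2$ is nonnegative. Its integral tends to $1-\int F\le0$. Hence $F_\delta\to F$ in $L^1$.

Also $\nabla\phi_\delta\to\nabla\phi$ almost everywhere. Replacing $\zeta$ by $\zeta g$ in \eqref{Degree} and letting $\delta\to0$, we obtain
\[
c\int\zeta(\nabla\phi)f=\int\zeta g .
\]
Taking $\zeta=1$ gives $c=1$. Thus $\nabla\phi$ pushes $f\,dx$ forward to $g\,dx$, and $\phi=\vp$ by uniqueness. The limit does not depend on the subsequence, which proves (ii).
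\end{proof}

\subsection{The order of convergence}

\begin{proof}[Proof of Theorem \ref{OTThm} (iii)]
Let $A=\nabla_h^2\vp_h$ and $B=\nabla_h^2\vp$. For small $h$, the matrices $B$ are bounded and uniformly positive definite, and
\[
\det B=f/g(\nabla_h\vp)+O(h^{2p}).
\]
Let $e$ be the periodic grid function $\vp_h-\vp$ minus its mean, and set
\[
E:=\Big(-\int e\,\Delta_he\Big)^{1/2}+|c_h-1|+h^{2p}.
\]
By part (ii), $\|e\|_{L^\infty}\to0$ and $c_h\to1$. Since $\int|\Delta_he|$ is bounded, $E\to0$. By \eqref{Energy}, $\|\nabla_he\|_{L^2}\le E$. The equations for $\det A$ and $\det B$ therefore give
\[
\big\|\sqrt{\det A}-\sqrt{\det B}\big\|_{L^2}\le CE .
\]
By Lemma \ref{MassLemma}, $\int\det(A-B)\ge0$. Integrating \eqref{DiffId}, we obtain
\begin{equation}\label{Quadratic}
\|s_1-s_2\|_{L^2}+\|s_1s_2-1\|_{L^2}\le CE,\qquad\|\det\nabla_h^2e\|_{L^1}\le CE^2 .
\end{equation}
Let $\omega:=\max_j|s_j-1|$. Since $\sqrt{s_1s_2}$ lies between $s_1$ and $s_2$, we have $\omega\le|s_1-s_2|+|s_1s_2-1|$. So $\|\omega\|_{L^2}\le CE$. Moreover $|\nabla_h^2e|\le C(\omega+\omega^2)$. Consequently
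\[
\|\nabla_h^2e\|_{L^1}\le CE,\qquad-\int e\,\Delta_he\le C\|e\|_{L^2}E+C\|e\|_{L^\infty}E^2 .
\]
By the first bound, it suffices to prove that $E\le Ch^{2p}$. By the second, for small $h$,
\begin{equation}\label{Lower}
E\le C\big(\|e\|_{L^2}+|c_h-1|+h^{2p}\big).
\end{equation}

Suppose that $h^{2p}/E\to0$ along some sequence of solutions with $h\to0$. The ratio $(2-2\cos\theta)/b(\theta)$ is bounded, so the forward differences of $e/E$ are bounded in $L^2$. These functions have mean zero, so they are precompact in $L^2$. Along a subsequence, $e/E\to z$ in $L^2$ and $(c_h-1)/E\to\lambda$. We have $\int z=0$, and $(z,\lambda)\ne(0,0)$ by \eqref{Lower}.

Subtracting the equations for $\det A$ and $\det B$ gives
\[
\cof B:\nabla_h^2e+\det\nabla_h^2e=\frac{c_hf}{g(\nabla_h\vp+\nabla_he)}-\frac f{g(\nabla_h\vp)}+O(h^{2p}).
\]
Expand the right side to first order in $c_h-1$ and $\nabla_he$. The remainder is $O(E^2)$ in $L^1$, and so is $\det\nabla_h^2e$ by \eqref{Quadratic}. Divide by $E$, test against a smooth function, and sum by parts. In the limit,
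\[
(\nabla^2\vp)^{-1}:\nabla^2z+\big\langle(\nabla\log g)(\nabla\vp),\nabla z\big\rangle=\lambda
\]
in the sense of distributions. By elliptic regularity $z$ is smooth. Evaluating at a maximum and at a minimum of $z$ gives $\lambda=0$. By the strong maximum principle $z$ is constant, hence zero. This is a contradiction.
\end{proof}

\section{Convergence of the nine-point scheme}

In this section $p=1$, and we prove Theorem \ref{NineThm}. The total mass is no longer fixed by the boundary conditions, so we need a local form of Lemma \ref{MassLemma}.

\subsection{A weighted mass inequality}

Let $D_j^+$ and $D_j^-$ be the forward and backward difference quotients. For $\sigma\in\{+,-\}^2$ put
\[
\nabla^\sigma:=(D_1^{\sigma_1},D_2^{\sigma_2}),\qquad
H^\sigma:=\begin{pmatrix}D_{11}&D_1^{\sigma_1}D_2^{\sigma_2}\\ D_1^{\sigma_1}D_2^{\sigma_2}&D_{22}\end{pmatrix}.
\]

\begin{lemma}\label{WeightedLemma}
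Let $w$ and $\eta$ be functions on $h\ZZ^2$, with $\eta\ge0$ finitely supported. Then
\[
\sum_x\eta\det\nabla_h^2w\ \ge\ -\frac18\sum_x\sum_\sigma(\cof H^\sigma\eta)[\nabla^\sigma w].
\]
\end{lemma}

\begin{proof}
The centered difference $D_1D_2w$ is the average of the four differences $D_1^{\sigma_1}D_2^{\sigma_2}w$. By convexity of the square,
\[
\det\nabla_h^2w\ge\frac14\sum_\sigma\det H^\sigma w=\frac18\sum_\sigma\cof H^\sigma w:H^\sigma w .
\]
The lemma therefore follows from the case $w_1=w_2=w$, $w_3=\eta$ of the identity
\begin{equation}\label{Trilinear}
\frac14\sum_{x,\sigma}w_3\,\cof H^\sigma w_1:H^\sigma w_2=-\frac14\sum_{x,\sigma}\big\langle(\cof H^\sigma w_3)\nabla^\sigma w_1,\nabla^\sigma w_2\big\rangle .
\end{equation}
Both sides are local and trilinear. So it suffices to check \eqref{Trilinear} for finitely supported products $w_k(x)=y_k(x_1)z_k(x_2)$.

For $\{k,l,m\}=\{1,2,3\}$, let
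\[
\alpha_k:=\sum_{x_1}(D_{11}y_k)\,y_ly_m,\qquad
A_k:=\frac12\sum_{x_1}\sum_\pm y_k\,(D_1^\pm y_l)(D_1^\pm y_m).
\]
Define $\beta_k$ and $B_k$ in the same way from the $z_k$. Multiply the product rule
\[
D_{11}(y_ly_m)=y_lD_{11}y_m+y_mD_{11}y_l+\sum_\pm(D_1^\pm y_l)(D_1^\pm y_m)
\]
by $y_k$ and sum by parts. This gives $\alpha_k=\alpha_l+\alpha_m+2A_k$. Adding two of these three relations gives $\alpha_k=-A_l-A_m$. Likewise $\beta_k=-B_l-B_m$.

The left and right sides of \eqref{Trilinear} are, respectively,
\[
\alpha_1\beta_2+\alpha_2\beta_1-2A_3B_3\qquad\text{and}\qquad-A_3\beta_3-\alpha_3B_3+A_1B_2+A_2B_1 .
\]
Both equal $\sum_{k\ne l}A_kB_l$.
\end{proof}

\subsection{An Aleksandrov--Bakelman--Pucci estimate for the nine-point stencil}

\begin{prop}\label{ABP}
Let $w$ be a function on $h\ZZ^2$ with $|D_j^\pm w|\le L$ at all nodes outside $\overline Q$. Set
\[
M:=L^2+h^2\sum_{x\in h\ZZ^2}(\det\nabla_h^2w)_+ .
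\]
Then $|w(x)-w(y)|\le CM^{1/2}|x-y|^{1/4}$ for all nodes $x,y\in\overline Q$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Fix $x_0\in\overline Q$, and take $r=Kh$ in the definition of $\rho$, where $K\ge4$. Then $\rho\ge\rho(x)/2$ on the square of side $2h$ centered at any point $x$. By Taylor's theorem and \eqref{Weight}, we can fix an absolute $K$ so large that
\[
H^\sigma\rho^{3/2}\ge\big(\tfrac34\rho^{-1/2}-Ch\rho^{-3/2}\big)I\ge\tfrac12\rho^{-1/2}I\qquad\text{at every node.}
\]
Fix a cutoff $\chi\in C_c^\infty(\RR^2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,2]^2$. Let $\eta:=\chi\,(C_0-\rho^{3/2})$, where the absolute constant $C_0$ is large enough that $\eta\ge0$.

At the nodes of $[-\frac12,\frac32]^2$ we have $-\cof H^\sigma\eta\ge\frac12\rho^{-1/2}I$. At all other nodes $\rho\ge\frac12$, so that $|H^\sigma\eta|\le C$, while $|\nabla^\sigma w|^2\le2L^2$. Lemma \ref{WeightedLemma} therefore gives
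\[
h^2\sum_{x\in\overline Q}\sum_\sigma\rho^{-1/2}|\nabla^\sigma w|^2\le CM .
\]
Let $\bar w$ be the piecewise bilinear interpolant of $w$. For $s\ge h$, the last bound gives
\[
\int_{Q\cap B_s(x_0)}|\nabla\bar w|^2\le CMs^{1/2}.
\]
It also gives $|\nabla\bar w|^2\le CMh^{-3/2}$ on $Q\cap B_h(x_0)$, so the same estimate holds for $s<h$. Thus $\bar w$ satisfies \eqref{Morrey} with constant $CM$, and Morrey's lemma concludes the proof.
\end{proof}

Suppose that $e$ vanishes at all nodes outside the open square $Q$. At each such node, one of $D_{11}e$ and $D_{22}e$ is zero. Hence
\begin{equation}\label{Outside}
\det\nabla_h^2e\le0\qquad\text{at the nodes outside }Q .
\end{equation}
Proposition \ref{ABP} with $L=0$ then gives
\begin{equation}\label{ABPZero}
\max|e|^2\le Ch^2\sum_{x\in Q}(\det\nabla_h^2e)_+ .
\end{equation}

\begin{remark}
If $P(x)>0$ is any matrix field and $P:\nabla_h^2e=F$, then $\det\nabla_h^2e\le F^2/(4\det P)$. So \eqref{ABPZero} gives $\max|e|\le C\|F/\sqrt{\det P}\|_{L^2}$ for the centered discretization of any planar linear equation of this form, however anisotropic. For monotone difference operators, estimates of this type are due to Kuo--Trudinger \cite{KT}.
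\end{remark}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{NineThm}]
(i) Let $e\not\equiv0$ vanish outside $Q$. Parseval's identity on $h\ZZ^2$ and \eqref{Symbol} show that $\sum_{h\ZZ^2}\det\nabla_h^2e>0$. By \eqref{Outside} and \eqref{TraceId},
\[
\sum_{x\in Q}|\nabla_h^2e|^2<\sum_{x\in Q}(\Delta_he)^2 .
\]
The space of such $e$ is finite-dimensional, so the ratio of the two sides is at most some $q_h<1$. The map $A\mapsto(|A|^2+2f_h)^{1/2}$ is $1$-Lipschitz. Hence \eqref{Poisson} is a strict contraction on the grid functions with boundary values $\psi$, for the distance $\|\Delta_h(u-u')\|_{L^2}$ taken over the nodes of $Q$. By \eqref{TraceId}, its fixed points are exactly the solutions of \eqref{NineScheme}.

(ii) Extend $e=u_h-u_h'$ by zero. By \eqref{DiffIneq}, $\det\nabla_h^2e\le(\sqrt{f_h}-\sqrt{f_h'})^2$ in $Q$. Now apply \eqref{ABPZero}.

(iii) Let $L$ be the Lipschitz constant of $\psi$, let $\pi$ be the nearest point projection onto $\overline Q$, and put $w:=u_h\circ\pi$. At the nodes outside $\overline Q$ we have $|D_j^\pm w|\le L$. There one of $D_{11}w$ and $D_{22}w$ vanishes, so $\det\nabla_h^2w\le0$. At the four corners, $\det\nabla_h^2w\le L^2/h^2$.

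Consider a node $(t,0)$ with $0<t<1$. There $D_{11}w=D_{11}\psi\ge0$. Since $u_h$ is convex along grid lines,
\[
hD_{22}w(t,0)=D_2^+u_h(t,0)\le\psi(t,1)-\psi(t,0)\le L .
\]
Hence
\[
h^2\sum_{0<t<1}(\det\nabla_h^2w)_+(t,0)\le Lh\sum_{0<t<1}D_{11}\psi(t,0)\le2L^2 .
\]
The other three sides are treated in the same way. So Proposition \ref{ABP} applies with $M\le13L^2+\|f_h\|_{L^1}$, and the $u_h$ are uniformly H\"older continuous on $\overline Q$.

Let $u$ be the uniform limit of a subsequence. Then $u=\psi$ on $\partial Q$. By Lemma \ref{SubLemma}, $u$ is convex and $\MA(u)\ge f\,dx$.

It remains to prove the reverse inequality. Let $\mathbf e_j$ be the $j$-th coordinate vector. If $t$ is a positive multiple of $h$ and $x\pm t\mathbf e_j\in\overline Q$, convexity along grid lines gives
\[
\frac{u_h(x)-u_h(x-t\mathbf e_j)}t\le D_j^\pm u_h(x)\le\frac{u_h(x+t\mathbf e_j)-u_h(x)}t .
\]
Thus the $\nabla^\sigma u_h$ are locally bounded in $Q$. Letting first $h\to0$ and then $t\to0$, we see that they converge to $\nabla u$ wherever $u$ is differentiable. Let $\eta\in C_c^\infty(Q)$ be nonnegative. Lemma \ref{WeightedLemma}, dominated convergence and \eqref{VeryWeak} give
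\[
\int\eta f=\lim_{h\to0}h^2\sum_x\eta\det\nabla_h^2u_h\ \ge\ -\frac12\int(\cof\nabla^2\eta)[\nabla u]=\int\eta\,d\MA(u).
\]
So $\MA(u)=f\,dx$. Since the Aleksandrov solution is unique, the whole family converges.
\end{proof}

\section{Convergence of the vanishing moment method}

In this section we prove Theorem \ref{VMThm}. We prove the uniform estimate (ii) first, since both (i) and (iii) depend on it. Unless indicated otherwise, constants depend only on $\Omega$, $\psi$ and $\mu(\Omega)$.

\subsection{The Green operator}

Since $\Omega$ is convex, $-\Delta:X\to L^2(\Omega)$ is an isomorphism \cite[Theorem 3.2.1.2]{Grisvard}. Let $G$ be its inverse, and let $\tau:=G1\ge0$. In the plane, $G$ is compact from $L^2(\Omega)$ to the continuous functions vanishing on $\partial\Omega$. Its adjoint is therefore a compact operator from finite signed measures on $\Omega$ to $L^2(\Omega)$. The adjoint extends $G$, and we denote it by the same letter. Thus
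\[
-\int_\Omega(Gm)\,\Delta\chi=\int_\Omega\chi\,dm\qquad\text{for all }\chi\in X,
\]
and \eqref{VM} is equivalent to
\begin{equation}\label{VMGreen}
\ve(\Delta u-\beta)=G(\mu-\det\nabla^2u).
\end{equation}
We need two standard forms of the maximum principle for measure data.

\begin{lemma}\label{MaxLemma}
Let $z=G(\mu+k)$ with $k\in L^1(\Omega)$.
\begin{enumerate}
\item[(a)] If $\ell\ge0$ and $k\ge0$ almost everywhere on $\{z<-\ell\}$, then $z\ge-\ell$.
\item[(b)] If $z\ge0$, then $\int\eta\,d\mu+\int\eta k\ge0$ for every $\eta\in C^2(\overline\Omega)$ with $\eta\ge0$ and $\Delta\eta\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\mu_j,k_j\in L^2$ with $\mu_j\ge0$, $\mu_j\to\mu$ weakly-$*$, and $k_j\to k$ in $L^1$. Then $z_j:=G(\mu_j+k_j)\in X$ tends to $z$ in $L^2$, and almost everywhere along a subsequence. Let $\Phi\ge0$ be a smooth convex nonincreasing function, with bounded first and second derivatives, that vanishes exactly on $[-\ell,\infty)$. Since $\tau\Phi''(z_j)|\nabla z_j|^2\ge0$ and $\Phi'\le0$,
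\[
\int\Phi(z_j)=\int\langle\nabla\Phi(z_j),\nabla\tau\rangle\le\int\big\langle\nabla z_j,\nabla(\tau\Phi'(z_j))\big\rangle\le\int\tau\Phi'(z_j)k_j .
\]
In the limit, $\int\Phi(z)\le\int\tau\Phi'(z)k\le0$. So $z\ge-\ell$.

(b) For $t>0$, let $\eta_t\in X$ solve $\eta_t-t\Delta\eta_t=\eta$. The maximum principle gives $0\le\eta_t\le\eta$, so $\Delta\eta_t\le0$. Therefore
\[
\int\eta_t\,d\mu+\int\eta_tk=-\int z\,\Delta\eta_t\ge0 .
\]
On a square in $\Omega$ with center $y$ and side $2d$, the maximum principle also gives
\[
\eta-\eta_t\le C_\eta t+C_\eta\sum_{j=1}^2\frac{\cosh((x_j-y_j)/\sqrt t)}{\cosh(d/\sqrt t)} .
\]
Hence $\eta_t\to\eta$ at every point of $\Omega$ as $t\to0$, and dominated convergence applies.
\end{proof}

\subsection{The uniform H\"older estimate}

We bound the weighted mass $\int\eta\det\nabla^2u$ from above using the equation, and from below by integration by parts.

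\begin{lemma}\label{UpperLemma}
Let $u$ solve the vanishing moment problem. If $\eta\in C^2(\overline\Omega)$, $\eta\ge0$ and $\Delta\eta\le0$, then
\[
\int_\Omega\eta\det\nabla^2u\le\int_\Omega\eta\,d\mu+\frac14\int_\Omega\eta .
\]
\end{lemma}

\begin{proof}
Let $z:=\ve(\Delta u-\beta)+\tau/4$. By \eqref{VMGreen}, $z=G(\mu+k)$ with $k=\frac14-\det\nabla^2u$. Where $z<0$ we have $0\le\Delta u<\beta\le1$. There $\det\nabla^2u\le(\Delta u)^2/4\le\frac14$, so $k\ge0$. Lemma \ref{MaxLemma} (a) gives $z\ge0$, and Lemma \ref{MaxLemma} (b) gives the claim.
\end{proof}

\begin{lemma}\label{LowerLemma}
Let $u=\psi+e$ with $e\in X$ and $\Delta u\ge0$. If $\eta\in C^\infty(\overline\Omega)$ and $\eta\ge0$, then
\[
\int_\Omega\eta\det\nabla^2u\ge-\frac12\int_\Omega(\cof\nabla^2\eta)[\nabla e]-C\|\eta\|_{C^1}\big(1+\|\nabla e\|_{L^1}\big).
\]
The constant depends only on upper bounds for $|\Omega|$ and $\sup_\Omega|\nabla^2\psi|$.
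\end{lemma}

\begin{proof}
Suppose first that $\partial\Omega$ and $e$ are smooth. Let $\nn$ be the outer unit normal, $\tg$ the unit tangent, and $\kappa\ge0$ the curvature of $\partial\Omega$. Since $\det\nabla^2\psi\ge0$,
\[
\det\nabla^2u\ge\det\nabla^2e+\cof\nabla^2\psi:\nabla^2e .
\]
On $\partial\Omega$ we have $e=0$. Hence $\nabla e=(\partial_\nn e)\nn$, $\nabla^2e[\tg]=\kappa\,\partial_\nn e$, and $\cof(\nabla e\otimes\nabla e)\nn=0$ there. Integrating by parts twice with \eqref{DivId} gives
\[
2\int_\Omega\eta\det\nabla^2e=\int_{\partial\Omega}\kappa\eta(\partial_\nn e)^2-\int_\Omega(\cof\nabla^2\eta)[\nabla e],
\]
and the boundary term is nonnegative. Next,
\[
\int_\Omega\eta\cof\nabla^2\psi:\nabla^2e=\int_{\partial\Omega}\eta\,\nabla^2\psi[\tg]\,\partial_\nn e-\int_\Omega\langle\cof\nabla^2\psi\,\nabla\eta,\nabla e\rangle .
\]
The last integral is at most $C\|\eta\|_{C^1}\|\nabla e\|_{L^1}$ in absolute value. For the boundary term, note that $-\Delta e\le\Delta\psi\le C_0$. So $e\le C_0\tau$, and hence $\partial_\nn e\ge C_0\partial_\nn\tau$. We have $\partial_\nn\tau\le0$, $\int_{\partial\Omega}\partial_\nn\tau=-|\Omega|$, and $0\le\nabla^2\psi[\tg]\le C_0$. The boundary term is therefore at least $-C_0^2|\Omega|\sup\eta$. This proves the lemma in the smooth case.

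In general, exhaust $\Omega$ by an increasing sequence of smooth convex domains $\Omega_j$, and choose smooth $v_j\ge0$ with $v_j\to\Delta u$ in $L^2(\Omega)$. Let $u_j$ solve $\Delta u_j=v_j$ in $\Omega_j$, with $u_j=\psi$ on $\partial\Omega_j$. The functions $u_j-\psi$, extended by zero, tend to $e$ in $H_0^1(\Omega)$, because $\bigcup_jH_0^1(\Omega_j)$ is dense. By interior estimates, $u_j\to u$ in $H^2_{\rm loc}(\Omega)$. By \eqref{TraceId} and Fatou's lemma,
\[
\limsup_{j\to\infty}\int_{\Omega_j}\eta\det\nabla^2u_j\le\int_\Omega\eta\det\nabla^2u .
\]
So the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VMThm} (ii)]
Let $u=\psi+e$ be a solution. For $x_0\in\Omega$ and $0<r\le1$, take $\eta:=C_1-\rho^{3/2}$, where $C_1=C_1(\Omega)$ is large enough that $\eta\ge0$ on $\overline\Omega$. By \eqref{Weight}, $\eta$ is concave, $\|\eta\|_{C^1}\le C$, and $-\cof\nabla^2\eta\ge\frac34\rho^{-1/2}I$. Lemmas \ref{UpperLemma} and \ref{LowerLemma} give
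\[
\int_\Omega\rho^{-1/2}|\nabla e|^2\le C\big(1+\|\nabla e\|_{L^1}\big).
\]
Since $\rho$ is bounded on $\Omega$, the last term can be absorbed into the left side. Hence $\|\nabla e\|_{L^2}\le C$, and $\int_{\Omega\cap B_r(x_0)}|\nabla e|^2\le Cr^{1/2}$. This is \eqref{Morrey}. As $e$ vanishes on $\partial\Omega$, we conclude that
\[
\|e\|_{C^{0,1/4}(\overline\Omega)}+\|e\|_{H^1(\Omega)}\le C
\]
for all $\ve\in(0,\infty)$ and $\beta\in[0,1]$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{VMThm} (i)]
For $y\in L^2(\Omega)$, put $v:=\beta+y$, and let $u\in\psi+X$ solve $\Delta u=v$. Define
\[
\mathcal Ty:=\ve^{-1}G(\mu+k),\qquad k:=\tfrac14\min\{v,0\}^2-\det\nabla^2u .
\]
The map $y\mapsto k$ from $L^2$ to $L^1$ is continuous, and bounded on bounded sets. So $\mathcal T$ is a continuous compact map of $L^2(\Omega)$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GTr}, it has a fixed point provided that the solutions of $y=t\mathcal Ty$ with $0<t\le1$ are bounded.

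Let $y$ be such a solution, and put $\ve':=\ve/t\ge\ve$. Then $\ve'(v-\beta)=G(\mu+k)$. Since $\det\nabla^2u\le v^2/4$, we have $k\ge0$ on $\{v<0\}$. Lemma \ref{MaxLemma} (a) with $\ell=\ve'\beta$ gives $v\ge0$. Hence $k=-\det\nabla^2u$, and $u$ solves the vanishing moment problem with parameter $\ve'$. In particular, a fixed point of $\mathcal T$ gives the required solution.

By part (ii), $e=u-\psi$ is bounded in $H^1$, and lies in a fixed compact set of continuous functions vanishing on $\partial\Omega$. So for each $\delta>0$ there is a finite subset of $C_c^\infty(\Omega)$, independent of $t$ and $y$, that contains some $\chi$ with $\|e-\chi\|_{L^\infty}\le\delta$. Using \eqref{VeryWeak} for $\chi$, we get
\[
\int e\det\nabla^2u\le\delta\int|\nabla^2u|^2-\frac12\int(\cof\nabla^2\chi)[\nabla u]\le C\delta\|v\|_{L^2}^2+C_\delta .
\]
Testing the equation with $e$ now gives
\[
\ve'\Big(\frac12\|v\|_{L^2}^2-C\Big)\le\ve'\int(v-\beta)(v-\Delta\psi)=\int e\det\nabla^2u-\int e\,d\mu\le C\delta\|v\|_{L^2}^2+C_\delta .
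\]
Choose $\delta$ with $C\delta\le\ve/4$, and divide by $\ve'\ge\ve$. This bounds $\|v\|_{L^2}$ independently of $t$ and $y$.
\end{proof}

\subsection{Passing to the limit in $\ve$}

The very weak form \eqref{VeryWeak} of the equation has many nonconvex solutions \cite{LP}, so we must show that the limit is convex. The next lemma does this. Its proof is the classical argument that a Schr\"odinger operator with a positive supersolution is nonnegative. Here the supersolution is $\Delta u$.

\begin{lemma}\label{ConvexLemma}
Let $u$ solve the vanishing moment problem. For every unit vector $\xi$ and every $\chi\in C_c^\infty(\Omega)$,
\[
\int\chi^2\,\nabla^2u[\xi]\ge-\ve\int|\nabla\chi|^2 .
\]
\end{lemma}

\begin{proof}
Let $v=\Delta u\ge0$. Since $\mu\ge0$, equation \eqref{VM} gives $\ve\Delta v\le\det\nabla^2u$ as distributions. Fix $s>0$, and let $V:=v\star\xi_\delta+s$ for small $\delta$. Then
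\begin{align*}
\int\chi^2\,\frac{(\det\nabla^2u)\star\xi_\delta}{V}\ge\ve\int\chi^2\frac{\Delta V}V
&=\ve\int\Big(\chi^2|\nabla\log V|^2-2\chi\langle\nabla\chi,\nabla\log V\rangle\Big)\\
&\ge-\ve\int|\nabla\chi|^2 .
\end{align*}
As $\delta\to0$, the left side tends to $\int\chi^2\det\nabla^2u/(v+s)$. With $m:=\nabla^2u[\xi]$, we have pointwise
\[
\det\nabla^2u\le m(v-m)\le(m+s/4)(v+s),
\]
because the last two expressions differ by $(m+s/2)^2+sv/4\ge0$. Hence $\int\chi^2(m+s/4)\ge-\ve\int|\nabla\chi|^2$. Now let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VMThm} (iii)]
By part (ii), every sequence $\ve\to0$ has a subsequence along which $u_\ve$ converges uniformly on $\overline\Omega$. Call the limit $u$. Then $u=\psi$ on $\partial\Omega$.

By Lemma \ref{ConvexLemma}, the distribution $\nabla^2u[\xi]$ is nonnegative on squares of test functions. Taking a mollifier that is such a square, we see that the mollifications of $u$ are convex. So $u$ is convex.

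Let $\chi\in C_c^\infty(\Omega)$. Since $\Delta u_\ve\ge0$,
\[
\int\chi^2|\Delta u_\ve|=\int u_\ve\,\Delta(\chi^2)\le C_\chi .
\]
For $d:=u_\ve-u_{\ve'}$ this gives
\[
\int\chi^2|\nabla d|^2=-\int\chi^2d\,\Delta d+\frac12\int d^2\Delta(\chi^2)\le C_\chi\|d\|_{L^\infty}.
\]
Thus $u_\ve\to u$ in $H^1_{\rm loc}(\Omega)$. By \eqref{VM} and \eqref{VeryWeak},
\[
-\ve\int u_\ve\,\Delta^2\chi-\frac12\int(\cof\nabla^2\chi)[\nabla u_\ve]=\int\chi\,d\mu .
\]
Let $\ve\to0$, and apply \eqref{VeryWeak} to the convex function $u$. We obtain $\int\chi\,d\MA(u)=\int\chi\,d\mu$. So $u$ is the Aleksandrov solution. By its uniqueness, the whole family converges.
\end{proof}

\section{Future directions}

All of the results above are planar, and the proofs use that the determinant is a quadratic form. The proof of Theorem \ref{OTThm} (ii) uses this only through Lemma \ref{MassLemma}. It would extend to dimension $n$ if
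\[
\int_{\TT^n}\det(I+\nabla_h^2w)\ge1\qquad\text{whenever }I+\nabla_h^2w\ge0 .
\]
We do not know whether this holds for $n=3$, even when $p=1$.

For the difference schemes, we have not treated curved boundaries or target densities that vanish. For nonconstant $g$, the solution of \eqref{OTScheme} comes from Brouwer's theorem, and we have not analyzed an algorithm for finding it. For the vanishing moment method, we have shown that all solutions with nonnegative Laplacian converge. Their uniqueness for fixed $\ve$, and the sharp rate of convergence, are not addressed here.

\end{document}
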